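\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XS}{\overline{X}^{\rm SBB}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Shimura varieties of large dimension]{Fano and Calabi-Yau Shimura varieties \\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exactly three Shimura varieties of dimension at least $13$, with irreducible domain and no compact factor, have a Fano Satake-Baily-Borel compactification, and that none has a Calabi-Yau one. The optimal dimension bounds are $18$ and $12$ respectively. In the orthogonal case we also list all special reflective modular forms in this range, for arbitrary arithmetic groups. There are six.
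\end{abstract}

\maketitle

\section{Introduction}

We determine all Shimura varieties of dimension at least $13$, in the setting of \cite{MO}, whose Satake-Baily-Borel compactification is a Fano or a Calabi-Yau variety (see Theorem \ref{main}). Three are Fano, of dimensions $14$, $14$ and $18$. They are log terminal, and all their cusps lie on the branch divisor. None is Calabi-Yau, whereas \S\ref{examples} contains a Calabi-Yau example of dimension $12$.

Maeda and Odaka \cite[Theorem 2.4]{MO} proved that a special reflective modular form of slope $s(X)$ makes the compactification log canonical, and Fano, Calabi-Yau or canonically polarized according as $s(X)>1$, $s(X)=1$ or $s(X)<1$. They asked which orthogonal modular varieties are Fano \cite[Problem 3.4]{MO}. Our theorem decides when the first two cases occur in dimension $n\ge13$, without assuming that a modular form exists. In the orthogonal case it also decides when their hypothesis holds. This happens for six branch divisors, and for any other nonzero branch divisor the canonical class is not even $\Q$-Cartier.

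Reflective modular forms have a long history. Scheithauer \cite{Sch06,Sch17} and Wang \cite{Wan19} classified them on lattices of prime level, and those of singular weight are studied further in \cite{Dit,DSW}. Ma \cite{Ma} proved a finiteness theorem for the lattices, and Wang \cite{Wan23} showed that $n\le20$ or $n\in\{22,26\}$. For arbitrary arithmetic groups, Li and Wang \cite{LW} recently proved that the forms with simple zeros are finite in number, by a limiting argument which does not list them. Theorem \ref{orth} gives the list for $n\ge13$. The six forms on it are known; what is new is that there are no others. To pass from $\Q$-Cartier divisors to modular forms we use the theorem of Li and Ye \cite{LY} on Picard groups. Volumes of branch divisors of ball quotients were estimated earlier by Maeda \cite{Mae}.

The proof in the orthogonal case has two parts. First we average the branch divisor over a larger group and study the resulting Borcherds product. Here we use the valence formula, as in \cite{Sch17,Dit}, and root systems at cusps, as in \cite{Wan23}. The main new step is to undo the averaging. Restriction to a mirror, in the spirit of the proportionality relations of \cite{BHH}, gives a linear equation for the characteristic function of the set of mirrors. A spectral estimate reduces this equation to a problem over $\F_2$, which we solve in Appendix \ref{appendix}. We do not obtain a classification in dimension $12$ or less.

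\section{Main results and proofs}

\subsection{Convention and Notation}\label{notation}

\begin{itemize}
\item As in \cite{MO}, $\mathbb G$ is a simple algebraic group over $\Q$ whose real Lie group is simple and Hermitian. Its domain $\D$ has dimension $n\ge3$.
\item $\Gamma\subset{\rm Aut}(\D)$ is any arithmetic group, $X=\Gamma\backslash\D$, and $K$ is the canonical class of $\XS$.
\item $B=\sum_i(1-1/d_i)\overline{B_i}$ is the branch divisor on $\XS$, and $X^o=X\setminus B$. The class $K+B$ is ample, and the pair $(\XS,B)$ is log canonical and is klt on $X$ (see \cite[\S2]{MO}). A cusp is \emph{naked} if it is not contained in $B$.
\end{itemize}

If $B\ne0$, then $\D$ is a ball or of type IV \cite{Mes}. A reflection in $\Gamma$ gives a projector of rank one in the central simple algebra defining $\mathbb G$, so that algebra is split. Hence we are in one of two cases, where $\lambda$ denotes the automorphic bundle of weight one.
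\begin{itemize}
\item \emph{Orthogonal case.} $V$ is a quadratic space over $\Q$ of signature $(n,2)$, $Q(x)=(x,x)/2$, and $K+B=n\lambda$. Our sign is opposite to that of \cite{MO}.
\item \emph{Unitary case.} $V$ is a Hermitian space of signature $(n,1)$ over an imaginary quadratic field, $Q(x)=\langle x,x\rangle$, and $K+B=(n+1)\lambda$.
\end{itemize}
We write $U$ for the even unimodular hyperbolic plane. The even lattice of signature $(n,2)$, level $p$ and determinant $p^r$, which is unique if it exists, is denoted by $M_n(p^r)$.

Let $Z$ be a $\Q$-divisor on $\D$ which is invariant under an arithmetic group. It is the pullback of a $\Q$-divisor on the quotient, whose closure we also call $Z$. By pullback and norm, the conditions ``$Z$ is $\Q$-Cartier'' and ``$Z\sim_\Q k\lambda$'' do not depend on the group. Neither does the \emph{degree} $Z\lambda^{n-1}/\lambda^n$.

We use Siegel's formula in the following form (\cite{Wei}, \cite[\S4]{Kud}). Let $\varphi$ be a Schwartz function on $V(\mathbb A_f)$ and $m\in\Q_{>0}$. Let $\sigma(m,\varphi)$ be the density at $m$ of $Q_*(\varphi\,dx)$, where $dx$ is self-dual. In the orthogonal case,
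\begin{equation}\label{siegel}
\deg\Bigl(\frac12\sum_{Q(\alpha)=m}\varphi(\alpha)\,\alpha^\perp\Bigr)=\kappa_n\,m^{n/2}\sigma(m,\varphi),
\qquad \kappa_n:=\frac{(2\pi)^{1+n/2}}{2\,\Gamma(1+n/2)}.
\end{equation}
In the unitary case the same holds with $2n$ in place of $n$.

\subsection{Special reflective modular forms}

A special reflective modular form in the sense of \cite[Assumption 2.1 (i)]{MO} exists if and only if $B\sim_\Q k\lambda$ for some $k>0$. In the orthogonal case $B$ pulls back to the reduced sum of the mirrors, so $k$ is the weight of a form with simple zeros on them. Then $K\sim_\Q(n-k)\lambda$ and $s(X)=k/n$. (This is twice the value given in \cite[Remark 3.8]{MO}.)

\begin{Def}
In the orthogonal case, a \emph{mirror system} is a nonempty set $R$ of mirrors of reflections in an arithmetic group, invariant under that group. We regard $R$ as a reduced divisor, and call it \emph{modular of weight $k$} if $R\sim_\Q k\lambda$.
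\end{Def}

The divisors of the strongly reflective modular forms of \cite{LW} are modular mirror systems.

\begin{Lem}\label{basic}
Let $R$ be a mirror system and $n\ge10$.
\begin{enumerate}[{\rm (i)}]
\item On the vectors $\alpha$ of given norm in a lattice, the condition $\alpha^\perp\in R$ is a congruence condition.
\item If $R$ is $\Q$-Cartier, then it is modular.
\item If $R$ is modular of weight $k$, then $k\ge n/2-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By the congruence subgroup property \cite{Kne}, $R$ is a finite union of orbits of a congruence subgroup of ${\rm Spin}(V)$. Strong approximation for ${\rm Spin}(\alpha^\perp)$ gives (i). In particular, $R$ is invariant under a congruence subgroup of $O^+(\Lambda)$ for an even lattice $\Lambda$. For such a group and $n\ge10$, one has ${\rm Pic}(\XS)_\Q=\Q\lambda$ by \cite[Theorem 1.4]{LY}. This gives (ii). Assertion (iii) is the singular weight bound. It holds for rational $k$, because the theta decomposition of a nonzero Fourier-Jacobi coefficient of positive index yields a nonzero holomorphic elliptic modular form of weight $k-(n-2)/2$.
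\end{proof}

\subsection{Main general results}

Here is the main theorem.

\begin{Thm}[Birational properties in large dimension]\label{main}
Let $X=\Gamma\backslash\D$ have dimension $n\ge13$.
\begin{enumerate}[{\rm (i)}]
\item $\XS$ is a Fano variety if and only if $\Gamma$ is conjugate to $PO^+(II_{18,2})$, to $PO^+(M_{14}(2^8))$, or to the extension of the latter by the Fricke involution. In these three cases $\XS$ is log terminal and rationally connected, no cusp is naked, and $X^o$ is affine.
\item $\XS$ is not a Calabi-Yau variety.
\item Suppose that $\D$ is not a ball and $B\neq0$. Then the following are equivalent: $K$ is $\Q$-Cartier; $\XS$ is log canonical; there is a special reflective modular form; the mirrors of $\Gamma$ form one of the six systems in Theorem \ref{orth}.
\end{enumerate}
There is an $X$ of dimension $12$ for which $\XS$ is Calabi-Yau.
\end{Thm}

It rests on the next two results.

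\begin{Thm}[Orthogonal case]\label{orth}
Up to similarity, the modular mirror systems with $n\ge13$ are the following. The system $R^\flat$ is defined in Example \ref{flat}.
\[
\begin{array}{c|c|c|c|c|c}
n&\text{lattice}&\text{mirrors}&k&s(X)&K\\ \hline
26&II_{26,2}&\text{all}&12&6/13&14\lambda\\
18&II_{18,2}&\text{all}&132&22/3&-114\lambda\\
18&M_{18}(2^{10})&\text{all}&8&4/9&10\lambda\\
14&M_{14}(2^{8})&\text{all}&32&16/7&-18\lambda\\
14&M_{14}(3^{8})&\text{all}&6&3/7&8\lambda\\
14&M_{14}(2^{6})&R^\flat&6&3/7&8\lambda
\end{array}
\]
Each of them is the set of all mirrors of some arithmetic group.
\end{Thm}

\begin{Thm}[Unitary case]\label{unitary}
If $\D$ is a ball of dimension $n\ge13$ and $K$ is $\Q$-Cartier, then $K\lambda^{n-1}>0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
If $B=0$, then $K$ is ample. Ball quotients are neither Fano nor Calabi-Yau by Theorem \ref{unitary}. So consider the orthogonal case with $B\ne0$. If $K$ is $\Q$-Cartier, so is $B$, and Lemma \ref{basic} gives a special reflective modular form. Such a form makes $\XS$ log canonical by \cite[Theorem 2.4]{MO}. With Theorem \ref{orth}, this proves (iii). The last column of the table gives (ii), and leaves two mirror systems for (i). Their groups and cusps are determined in Example \ref{fano}. The final assertion is Example \ref{CY}.
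\end{proof}

In the next two subsections, $R$ is a modular mirror system of weight $k$ and $n\ge13$. We show that $R$ is in the table. Existence is treated in \S\ref{examples}.

\subsection{Orthogonal modular cases, Part I - averaging}\label{partI}

For an even lattice $M$ put $D=M^\vee/M=\bigoplus_pD_p$. We call $D$ \emph{isotropic} if $Q(\beta)=0$ for some $\beta\ne0$. If $D_2$ is elementary, its characteristic element $\chi$ is defined by $(\chi,\gamma)=2Q(\gamma)$ for $\gamma\in D_2$. One has $4Q(\chi)\equiv{\rm sign}(D_2)\bmod4$. We use the standard facts on discriminant forms in \cite{Nik}.

\begin{Lem}\label{envelope}
After rescaling $V$, the reflections in $R$ preserve an even lattice $M$ such that $D_p$ is elementary for odd $p$, and $D_2$ has one of the following types:
\begin{enumerate}[{\rm (I)}]
\item level at most $2$;
\item elementary of level $4$ and rank at most $n$, with $Q(\chi)\ne0$;
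\item $\Z/4\perp D'$, where either $D'=0$, or $D'$ is elementary of odd rank and $n$ is even.
\end{enumerate}
Moreover $M$ splits $2U$, or $D_2$ has type {\rm (II)} and $M$ splits $U\oplus U(2)$.
\end{Lem}

\begin{proof}
The reflections preserve an integral lattice $N$. Applying Watson's operation $N\mapsto N+(p^{-1}N\cap pN^\vee)$ repeatedly, we may assume $N_p=N^0\oplus N^1(p)$ with $N^0,N^1$ unimodular, for every $p$. Dualizing at $p$ and rescaling by $p$ interchanges their ranks $r_0,r_1$. We arrange $r_1\le r_0$ at odd $p$. At $p=2$ we do the same if $n$ is even. If $n$ is odd, we arrange that $r_1=0$ or that $r_0$ is even and positive.

Let $M$ be the even sublattice of $N$. If $r_0$ is odd, $D_2$ has type (III). Otherwise $D_2$ is elementary. If its rank is $n+2$, then $n$ is odd and we start again with $N=M(1/2)$, which has $r_1=0$. If $\chi\ne0$ and $Q(\chi)=0$, we replace $M$ by $M+\Z\chi$, which has type (I).

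Now $D$ has at most $n-3$ generators, so that $M$ splits $2U$, except possibly in type (II) with $n$ odd. In the exceptional case the $2$-modular component of $M_2$ is odd and has rank at least $11$. So it splits $U(2)$, and the unimodular component, which is nonzero, may be taken to be a sum of copies of $U$. Thus $M$ splits $U\oplus U(2)$ at every prime. It does so globally, as it is alone in its genus.
\end{proof}

Average $R$ over $O^+(M)$. The result is a divisor $\sim_\Q k\lambda$, supported on mirrors, with multiplicities in $[0,1]$. It is a combination of Heegner divisors, because the orbit of a primitive vector of $M^\vee$ is determined by its norm and its class in $D$. If $M$ splits $2U$, this is Eichler's criterion. If $M=U\oplus M'$ has type (II), use the local criterion \cite[Lemma 3.1]{LY} and strong approximation. Determinants and spinor norms cause no obstruction: every norm and class is realized by a vector with a coordinate $1$ in $U$, and its orthogonal complement contains a copy of $M'$, which represents all $p$-adic units.

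On a lattice splitting $U\oplus U(j)$, every modular form whose divisor is a combination of Heegner divisors is a Borcherds product \cite[Theorem 1.2]{Bru}. We obtain a weakly holomorphic form
\[
f=\sum_{\gamma\in D}f_\gamma e_\gamma=\sum_{\gamma\in D}\ \sum_{m\equiv Q(\gamma)}c(\gamma,m)\,q^{-m}e_\gamma
\]
of weight $1-n/2$ for the Weil representation $\rho=\bigotimes\rho_p$. We average $f$ over $O(D)$. Then $c(0,0)=2k$, and for $m>0$ we have the following (see \cite[Lemma 2.1]{Wan23}):
\begin{gather}
c(\gamma,m)\ne0\ \Longrightarrow\ m=\frac1{\ord\gamma},\ \text{ or $\ord\gamma$ is even and }m=\frac1{2\ord\gamma};\label{poles}\\
0\le c(\gamma,m)+c(2\gamma,4m)\le1.\label{mult}
\end{gather}
The sums in \eqref{mult} are the averaged multiplicities. Put $a=c(0,1)$. Since $\eta^{24}f$ is holomorphic, $n\le26$.

We use the valence formula as follows. If $\phi\neq 0$ is a weakly holomorphic scalar form of weight $w$, then the mean of $\ord_q(\phi|g)$ over $g\in SL_2(\Z)$ is at most $w/12$. Equality holds only if $\phi$ has no zero in the upper half plane.

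\begin{Lem}\label{positive}
We have $a>0$.
\end{Lem}

\begin{proof}
Otherwise $\eta^{12}f$ is holomorphic of weight $7-n/2$, and $\eta^{12}f_0$ contains the term $2kq^{1/2}$. So $n=13$ and the weight is $1/2$. By \cite{SS}, the space of congruence forms of weight $1/2$ is the direct sum of $Mp_2(\Z)$-stable spaces $\Theta_t$ of unary theta series with exponents in $t\Q^2$, for squarefree $t$. Let $S$ be the span of the translates of the $\Theta_2$-component of $\eta^{12}f_0$.

By \eqref{poles}, an exponent in $(0,1/2)$ occurring in $S$ has the form $1/2-1/d$. Then $d(d-2)$ is a nonzero square, which is impossible. So all elements of $S$ are ${\rm const}+O(q^{1/2})$. If $\dim S=1$, a generator has order $1/2>1/24$ at every cusp. If $\dim S\ge2$, the Wronskian of two independent elements has weight $3$ and order at least $1/2>3/12$ at every cusp. Both contradict the valence formula.
\end{proof}

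\begin{Lem}\label{valence}
If $D$ is isotropic, then one of the following holds: $D$ has level $3$ and $n=14$; $D$ has level $2$ and $n\in\{14,18\}$; $D=D_2$ has type {\rm (II)} and $n\in\{13,15,16\}$.
\end{Lem}

\begin{proof}
For $\gamma\in D_p$ define $m(\gamma)$ as follows. Put $m(0)=1$. For $\gamma\ne0$ and $p$ odd, put $m(\gamma)=1/p$. For $\gamma\ne0$ and $p=2$, put $m(\gamma)=1/2$ if $2\gamma=0$ and $Q(\gamma)=1/2$, and $m(\gamma)=1/4$ otherwise.

Choose $\psi_p\in\C[D_p]$ such that some translate of $\psi_p$ has a nonzero $e_0$-coefficient. Let $\varepsilon_p$ be the mean over $g$ of the maximum of $m$ on the support of $\rho_p(g)\psi_p$. The scalar form $\langle f,\bigotimes\psi_p\rangle$ is nonzero since $a>0$. The supports at different primes vary independently with $g$. So \eqref{poles} and the valence formula give
\begin{equation}\label{val}
\frac{n-2}{24}\le\prod_p\varepsilon_p .
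\end{equation}

Let $t$ be the lower left entry of $g$. We recall two facts from \cite{Str}. If $p\nmid t$, the $e_0$-coefficient of $\rho_p(g)e_\gamma$ is nonzero and depends on $\gamma$ only through $Q(\gamma)$. If $p\mid t$, then $\rho_p(g)e_\gamma$ is supported on $u\gamma+D_p^{t*}$ for a unit $u$, where
\[
D_p^{t*}=\{\delta\in D_p\mid(\delta,\beta)=tQ(\beta)\text{ whenever }t\beta=0\}.
\]
The condition $p^e\mid t$ has density $1/(p^{e-1}(p+1))$.

If $D_p$ is isotropic, take $\psi_p=e_0-e_\beta$ with $\beta\ne0$ and $Q(\beta)=0$. Then $e_0$ occurs only when the level of $D_p$ divides $t$. So $\varepsilon_p\le2/(p+1)$ in level $p$, and $\varepsilon_2\le7/12$ in type (II). In type (II) with $n$ odd, and in type (III), $Q=\pm1/4$ on the support when $t\equiv2\bmod4$. This gives $\varepsilon_2\le13/24$ in the first case, and
\[
\varepsilon_2\le\tfrac23\cdot\tfrac12+\tfrac16\cdot\tfrac14+\tfrac1{12}\cdot\tfrac12+\tfrac1{12}\cdot1=\tfrac12
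\]
in the second.

If $D_2\ne0$ is anisotropic, take $\psi_2=e_\gamma$, where the denominator of $Q(\gamma)$ is the level. Considering $2\mid t$ in level $2$, and $4\mid t$ otherwise, we get $\varepsilon_2\le7/8$.

Let $D_p\ne0$ be anisotropic with $p$ odd. The translates of $e_0$ lie on $p+1$ lines. The dimension of their span is at least the number of values of $Q$, which is $(p+1)/2$ if $|D_p|=p$ and $p$ if $|D_p|=p^2$. Take $\psi_p\neq0$ in this span, orthogonal to $(p-1)/2$, respectively $p-1$, of the lines. We get $\varepsilon_p\le5/6$ if $|D_p|=3$, and $\varepsilon_p\le11/15$ otherwise.

Now apply \eqref{val}. No $D_p$ with $p\ge5$ is isotropic. If $D_3$ is isotropic, then $D=D_3$ because $\frac12\cdot\frac78<\frac{11}{24}$. Then $n$ is even, so $n=14$. Let $D_2$ be isotropic. In types (II) and (III) we get $D=D_2$, because $\frac{13}{24}\cdot\frac56<\frac{11}{24}$ and $\frac7{12}\cdot\frac56<\frac{12}{24}$. In type (I), $n$ is even and the odd part of $D$ has order $1$ or $3$. Order $3$ forces $4\mid n$ by Milgram's formula, but $\frac23\cdot\frac56<\frac{14}{24}$. The stated values of $n$ now follow from \eqref{val} and $4Q(\chi)\equiv n-2\bmod 4$.

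It remains to exclude type (III). There $n=14$ and all our inequalities are equalities. So $f_0-f_\beta$ is a form on $\Gamma_0(8)$ without zeros, of $q$-orders $-1,-\frac12,-\frac14,-\frac12$ at $\infty,\frac14,\frac12,0$. It is therefore a multiple of
\[
\eta(\tau)^{-14}\eta(2\tau)^5\eta(4\tau)^{-1}\eta(8\tau)^{-2}.
\]
The expansion of this form at $0$ is proportional to $q^{-1/2}+2q^{-3/8}+\cdots$, contrary to \eqref{poles}.
\end{proof}

\begin{Prop}\label{list}
Either $R$ consists of all mirrors of $II_{26,2}$, $M_{18}(2^{10})$ or $M_{14}(3^8)$, or we may assume one of the following.
\begin{enumerate}[{\rm (a)}]
\item $M=II_{18,2}$.
\item $M=M_{14}(2^r)$ with $r\in\{2,4,6,8\}$, and the mirrors of the vectors in $M^\vee$ with $Q=1/2$ have averaged multiplicity $b=2^{4-r/2}a$.
\item $M$ is the even sublattice of $I_{13,2}$, and $a\le1/26$.
\end{enumerate}
\end{Prop}

\begin{proof}
We repeatedly use $k\ge n/2-1\ge11/2$.

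\emph{Step 1: $D$ is isotropic.} Let $\ell\in\{2,3,4\}$ be the level. By Witt's theorem, $f_\gamma$ depends only on $j=Q(\gamma)$ for $\gamma\ne0,\chi$. Call it $f_{(j)}$. Put $\phi=f_0-f_\beta$, with $\beta\ne0$ isotropic. On the elements with a given nonzero value of $(\gamma,\beta)$, the $\ell$ values of $Q$ are equidistributed. Hence the transformation law of $f$ reads
\begin{equation}\label{lift}
\phi(-1/\tau)=(\tau/i)^{1-n/2}\,\frac{\sqrt{|D|}}{\ell}\sum_jf_{(j)}(\tau),\qquad f_0=\phi+f_{(0)}.
\end{equation}
Write $\eta_d=\eta(d\tau)$. For $\ell=p$, the form $\phi$ has at most simple poles at the two cusps of $\Gamma_0(p)$, which determines it. With $b$ the coefficient of $q^{-1/p}$ in $f_{(1/p)}$, we find
\begin{equation}\label{prime}
\begin{array}{c|l|c|c}
(n,p)&\phi/a&b/a&k\\ \hline
(18,2)&(\eta_1\eta_2)^{-8}=q^{-1}+8+\cdots&32/\sqrt{|D|}&4(a+b)\\
(14,3)&(\eta_1\eta_3)^{-6}=q^{-1}+6+\cdots&81/\sqrt{|D|}&3(a+b)\\
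(14,2)&\theta_{D_4}(\eta_1\eta_2)^{-8}=q^{-1}+32+\cdots&16/\sqrt{|D|}&16(a+b)
\end{array}
\end{equation}
In the first two rows, $k\ge n/2-1$ forces $a=b=1$. This fixes $|D|$ and shows that $R$ contains every mirror. The last row gives (b), after replacing $M$ by $M^\vee(2)$ if necessary.

For $\ell=4$, put $e=14-n\in\{1,-1,-2\}$ and $\theta=\sum_{x\in\Z} q^{x^2}$. The exponents of $\phi$ at the cusp $\frac12$ are congruent to $-Q(\chi)$. So its $q$-orders at $\infty,\frac12,0$ are at least $-1,\frac e4,-\frac12$, and $\phi=a\,\theta^e\eta_1^{-16}\eta_2^{12}\eta_4^{-8}$. By \eqref{lift},
\[
\sum_jf_{(j)}=b\bigl(q^{-1/2}+(8+2e)q^{-1/4}+2(16+7e+e^2)+\cdots\bigr),
\]
where $b=2^{n/2-3}|D|^{-1/2}a\ge a/8$. Thus $k=(8+e)a+(16+7e+e^2)b$, while $a+(8+2e)b\le1$ by \eqref{mult}. These give $k\le16/3$, a contradiction.

\emph{Step 2: $D$ is anisotropic.} Now $M$ is maximal. Write $V=(2U\otimes\Q)\oplus V_0$. Then $M\simeq2U\oplus L$ for every maximal even lattice $L\subset V_0$. The function $c(\alpha):=c(\alpha,Q(\alpha))$ on $L^\vee\setminus0$ is supported on
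\[
\Phi=\{\alpha\in L^\vee\mid Q(\alpha)=1/d\text{ and }d\alpha\in L\text{ for some }d\in\Z_{>0}\}.
\]
This is a possibly nonreduced root system, and $c$ is invariant under its Weyl group. By \cite[Proposition 2.6]{Gri} (see also \cite[\S2]{Wan23}), there is a constant $C$ with
\begin{equation}\label{cusp}
\sum_{\alpha\in\Phi}c(\alpha)(\alpha,z)^2=2C(z,z),\qquad
k=12(C+a)-\frac12\sum_{\alpha\in\Phi}c(\alpha).
\end{equation}
As $\dim V_0\ge11$, we can take $L=E_8\oplus L'$, with $3\le{\rm rk}\,L'\le16$. Then $C=30a>0$, so $\Phi$ spans $V_0$. For a component $\Psi$ of rank $l$, put $\nu(\Psi)=\frac12\sum_\Psi c(\alpha)$, which is nonnegative by \eqref{mult}. We have
\begin{equation}\label{comp}
\sum_{\alpha\in\Psi}c(\alpha)Q(\alpha)=30al,\qquad k=252a-\sum_{\Psi\subset L'_\Q}\nu(\Psi).
\end{equation}

Let $\Psi\subset L'_\Q$ be a component whose longest roots have $Q=1/d$. By \eqref{comp},
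\[
k\le\sum_{\alpha\in\Psi}c(\alpha)\Bigl(\frac{42\,Q(\alpha)}{5l}-\frac12\Bigr).
\]
Suppose $d\ge3$. If $\Psi$ is reduced, positive terms occur only for $l\le5$, where there are at most $2,6,12,24,40$ long roots. They contribute at most $4.6$, $5.4$, $5.2$, $4.8$, $2.4$. Short roots contribute positively only for $B_2$, where the total is at most $4.4$. For $BC_l$, \eqref{mult} bounds the total by $5$. Hence $d\le2$.

By anisotropy, the sum of two orthogonal roots with $Q=1/2$ lies in $L$, so it is a root. Thus at most one component contains roots with $Q=1/2$. Also $l\le2$ and $\Psi\ne B_2,BC_2$ if $d=2$, and $l\le3$ for $C_l$ and $BC_l$. A simply laced component with $d=1$ has Coxeter number $30$. So \eqref{comp} leaves the following possibilities, where $b,b'\in[0,1]$ are multiplicities as in \eqref{mult}.
\[
\begin{array}{c|l|l|l}
d&\Psi&\text{relation}&\nu(\Psi)\\ \hline
1&E_8,\ D_{16}&&120a,\ 240a\\
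1&G_2&b=27a&84a\\
1&B_l&b=(32-2l)a&l(31-l)a\\
1&F_4&b=8a&108a\\
1&C_l,\ BC_l\ (l\le3)&b'+2(l-1)b=57a&lb'+l(l-1)b\\
2&A_1,\ BC_1&3b+b'=120a&b'\\
2&A_2,\ G_2&3b+b'=60a&3b+3b'
\end{array}
\]
Note that $\nu(\Psi)\ge57a$ whenever $l\ge2$.

A component $BC_1$ with $d=1$ would give $k\le252/57$. Suppose that $G_2$ occurs with $d=1$. Then $L'_\Q$ contains a second component. If its rank is at least $2$, then $k\le111/27$. Otherwise $k\le168a-b'\le4.6$. All these values are too small. So, apart from $E_8$ and $D_{16}$, there is at most one component $\Psi_0$.

If there is none, then $L$ is unimodular by maximality. This is case (a), or else $n=26$ and $k=12a$, which forces $a=1$.

Suppose that $\Psi_0$ exists and does not span $L'_\Q$. Then $l\le8$, $n\ge19$ and $k\le132a-\nu(\Psi_0)$. By the table this is less than $7$, which is impossible.

So $\Psi_0$ has rank $l=n-10\ge3$, and $k\ge4+l/2$. For $B_l$ we have $l\le15$, since $l=16$ would make $L$ unimodular. The inequality $k\le(252-l(31-l))/(32-2l)$ then leaves $l\le4$. If $l=4$, then $L'=D_4$ and $\Psi_0=F_4$, which is (b) with $r=2$. If $\Psi_0=B_3$, then $L'=D_3$, which is (c).

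In the remaining case $L'=3A_1$ and $b'+4b=57a$. Apply \eqref{cusp} to the other maximal lattice $D_{10}\oplus A_1$ of $V_0$, where $\Phi=B_{10}+BC_1$. It gives $18a+b=(3a+b')/2$. Hence $b=4a$, $b'=41a$ and $k=105a\le105/41$, a contradiction.
\end{proof}

\subsection{Orthogonal modular cases, Part II - undoing the average}

We treat cases (a), (b), (c) together. Let $(\Lambda_1,\Lambda_2)$ be $(M,M^\vee)$ in (a) and (b), and $(I_{13,2},I_{13,2})$ in (c). The mirrors of $M$ are those of the vectors $\alpha\in\Lambda_i$ with $Q(\alpha)=1/i$. In (a) the index $2$ is to be omitted. Put
\[
\Omega_i=\{\alpha\in\Lambda_i\otimes\widehat\Z\mid Q(\alpha)=1/i\}.
\]
We give $\Omega_i$ the invariant measure whose total mass $w_i$ is the degree of the sum of all mirrors of type $i$. By \eqref{siegel}, $w_i=\kappa_nv_i\prod_p\delta_{i,p}$, where $\delta_{i,p}$ are the local densities and
\[
\text{(a) }v_1=1,\qquad\text{(b) }(v_1,v_2)=(2^{-r/2},2^{r/2-8}),\qquad\text{(c) }(v_1,v_2)=(1,2^{-13/2}).
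\]
In (b) we compute $\delta_{2,p}$ on $M^\vee(2)$. We have $\delta_{i,p}\le1+p^{-7}$ for odd $p$. Also $\delta_{i,2}\le1$ in (a) and (c), and $\delta_{i,2}=1+v_{3-i}$ in (b).

By Lemma \ref{basic}, the characteristic function of $R$ extends to a locally constant function $x=(x_1,x_2)$ on $\Omega=\Omega_1\sqcup\Omega_2$. The mean of $x_1$ is $a$, and in (b) the mean of $x_2$ is $b$.

Put $[\alpha,\beta]=(\alpha,\beta)$, except that $[\alpha,\beta]=2(\alpha,\beta)$ on $\Omega_2\times\Omega_2$ in (b). Call $(i,j)$ \emph{principal} if it is $(1,1)$, or if it is $(2,2)$ in (b). For rational $\alpha\in\Omega_i$ and $\beta\in\Omega_j$, the cosine of the angle is $s[\alpha,\beta]$. Here $s=1/2$ for principal $(i,j)$, $s=1/\sqrt2$ for $i\ne j$, and $s=1$ in the remaining case. For $t\in\Z$ and $\xi\in\Q/\Z$, set
\[
P_{ij}(t)=\frac{s}{I_n}(1-s^2t^2)_+^{(n-1)/2},\qquad
\widehat P_{ij}(\xi)=\sum_tP_{ij}(t)e^{-2\pi\sqrt{-1}\xi t},
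\]
where $I_n=\int_{-1}^1(1-u^2)^{(n-1)/2}du$. Let $T_\xi$ be the operator on $L^2(\Omega)$ whose kernel on $\Omega_i\times\Omega_j$ is $\widehat P_{ij}(\xi)e^{2\pi\sqrt{-1}\xi[\alpha,\beta]}$.

\begin{Lem}\label{norm}
Let $\xi$ have order $c$. The principal blocks of $T_\xi$ have norm at most $1.02\,\kappa_nc^{-n/2}$. The other blocks have norm at most one eighth of this bound.
\end{Lem}

\begin{proof}
The exponential factors through a perfect pairing of two finite quotients of $\Lambda_i$ and $\Lambda_j$. Their order is $J=c^{n+2}$, except that $J=v_i^2c^{n+2}$ for the principal blocks in (b) when $c$ is even. By Hensel's lemma, $\Omega_i$ is uniformly distributed over $N_i=Jc^{-1}\prod_{p\mid c}\delta_{i,p}$ residue classes. (In (c) this uses that roots are not characteristic vectors, whose norms are $3$ modulo $8$.) By Plancherel's theorem, the block has norm at most
\[
\widehat P_{ij}(0)\sqrt{\frac{w_iw_jJ}{N_iN_j}}
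=\widehat P_{ij}(0)\,\kappa_n\,c\sqrt{\frac{v_iv_j}{J}}\prod_{p\nmid c}\sqrt{\delta_{i,p}\delta_{j,p}}.
\]
We have $I_{13}>0.681$, $I_{14}>0.658$ and $I_{18}>0.582$. So, in the cases that occur, $\widehat P_{ij}(0)$ is less than $1.01$, $1.1$, $1.5$ for $s=1/2$, $1/\sqrt2$, $1$. Substituting the values of $v_i$ and the bounds for $\delta_{i,p}$ gives the claim.
\end{proof}

\begin{Lem}\label{equation}
The operator $T=\sum_\xi T_\xi$ satisfies $Tx=x+k$.
\end{Lem}

\begin{proof}
Let $\alpha\in\Omega_i$ be rational, and take a modular form with divisor $NR$. Divide it by $(z,\alpha)^{Nx(\alpha)}$ and restrict to $\alpha^\perp$. The result has weight $N(k+x(\alpha))$. So the other mirrors of $R$ cut out a divisor of degree $k+x(\alpha)$ on $\alpha^\perp$.

A vector $\beta\in\Omega_j$ with $[\alpha,\beta]=t$ projects to a vector of $\alpha^\perp$ on which $Q$ equals $(1-s^2t^2)Q(\beta)$. Apply \eqref{siegel} to $\alpha^\perp$ for each $t$ with $|st|<1$. We have $\kappa_{n-1}/\kappa_n=1/(\sqrt2I_n)$. The self-dual measure on $\mathbb A_f\alpha$ is $(\alpha,\alpha)^{1/2}$ times the standard measure in the coordinate $(\alpha,\cdot)$. We get
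\[
k+x(\alpha)=\sum_j\sum_tP_{ij}(t)\,\sigma_j(t),
\]
where $\sigma_j$ is the density on $\widehat\Z$ of the image of $x_j(\beta)d\beta$ under $[\alpha,\cdot]$. Expanding $\sigma_j$ in its Fourier series gives $(Tx)(\alpha)$. The series converges absolutely by the estimates in Lemma \ref{norm}, since its terms, as functions of $\alpha$, are invariant under one open subgroup. Finally, rational points are dense in $\Omega$.
\end{proof}

We next introduce some quadratic spaces over $\F_2$. In (b), let $A_1=M/2M^\vee$ with the form $Q$, and $A_2=M^\vee/M$ with the form $2Q$. In (c), let $A_1=M/2\Lambda_1$ with the form $Q$. These spaces are nondegenerate of minus type, of dimensions $16-r$, $r$ and $14$.

For such a space $A$, write $|A|=4h^2$, and let $A^1$ be the set of its nonsingular vectors. Put $\widehat y(\gamma)=\sum_\beta(-1)^{(\beta,\gamma)}y(\beta)$ and
\[
\mathcal E(A)=\{y\colon A\to\C\mid y\text{ is supported on }A^1\text{ and }\widehat y=2hy\}.
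\]
The two involutions $y\mapsto-\widehat y/2h$ and $y\mapsto(-1)^Qy$ generate an action of the symmetric group $\mathfrak S_3$, and $\mathcal E(A)$ is its sign component. It follows that the operator $y\mapsto\widehat y|_{A^1}$ on $\C[A^1]$ equals $2h$ on $\mathcal E(A)$ and $-h$ on the orthogonal complement. The complement contains the constants. Via the reduction map $\Omega_i\to A_i^1$, we regard $\mathcal E(A_i)$ as a subspace of $L^2(\Omega_i)$.

\begin{Prop}\label{spectral}
In case {\rm (a)}, $x$ is constant. In cases {\rm (b)} and {\rm (c)}, $x_1-a\in\mathcal E(A_1)$. In case {\rm (b)}, also $x_2-b\in\mathcal E(A_2)$.
\end{Prop}

\begin{proof}
The compact group $G=O(\Lambda_1\otimes\widehat\Z)$ commutes with $T$. Let $H\subset L^2(\Omega)$ be the sum of the isotypic components of the trivial representation and of the constituents of the $\mathcal E(A_i)$. Let $y$ be the projection of $x$ to $H^\perp$. By Lemma \ref{equation}, $Ty=y$.

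The term $T_0$ kills $y$. In (b) and (c), a principal block of $T_{1/2}$ is a positive multiple of the operator with kernel $(-1)^{[\alpha,\beta]}$, because $1>2(3/4)^6$. As $y_i\perp\mathcal E(A_i)$, its contribution to $\langle Ty,y\rangle$ is not positive.

We bound all other terms by Lemma \ref{norm}. With Euler's function $\varphi$, we have $\sum_c\varphi(c)c^{-n/2}=\zeta(n/2-1)/\zeta(n/2)$. This gives the following upper bounds.
\[
\begin{array}{c|ccc}
n&13&14&18\\ \hline
\kappa_n&259&241&133\\
\kappa_n\sum_{c\ge2}\varphi(c)c^{-n/2}&3.4&2.2&0.28\\
\kappa_n\sum_{c\ge3}\varphi(c)c^{-n/2}&0.52&0.27&
\end{array}
\]
So the symmetric matrix of bounds for the remaining blocks has row sums at most $1.02\,(0.52+3.4/8)<0.97$. Thus $\|y\|^2=\langle Ty,y\rangle\le0.97\|y\|^2$, and $x\in H$. In (a), $G$ is transitive on $\Omega$ by Witt's theorem, and we are done.

In (b) and (c), $x$ is invariant under the kernel $G_0$ of $G\to\prod O(A_i)$. This map is surjective. Indeed, reflections of type $i$ induce all transvections of $A_i$, which generate $O(A_i)$, and in (b) they act trivially on the other space.

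We claim that $G_0$ is transitive on the fibres of $\Omega_i\to A_i^1$. At odd primes this is Witt's theorem. At $2$, let $\alpha,\alpha'$ lie in one fibre, and choose $\beta\in\Omega_i$ with $[\alpha,\beta]$ odd. The reflections in $\alpha-\beta$ and $\alpha'-\beta$ are integral and have the same image in $\prod O(A_i)$. Their product takes $\alpha$ to $\alpha'$, which proves the claim.

So $x_i\in\C[A_i^1]$. The action of $O(A_i)$ on $A_i^1$ has rank at most $3$, so this representation is multiplicity free. In (b) it has no constituent in common with $\mathcal E(A_{3-i})$. Its intersection with $H$ is therefore $\C\oplus\mathcal E(A_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
In case (a), $R$ contains all mirrors. In the other cases, let $S_i\subset A_i^1$ be the support of $x_i$. Since $R$ is stable under its own reflections, $\beta+\gamma\in S_i$ whenever $\beta,\gamma\in S_i$ and $(\beta,\gamma)=1$. So Lemma \ref{finite} applies. As $\dim A_1\ge8$, either $a=1$, or $\dim A_1=10$ and $a=1/8$.

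This excludes (c). In (b) we have $b=2^{4-r/2}a\le1$. Hence either $r=8$ and $a=b=1$, or $r=6$ and $(a,b)=(1/8,1/4)$. In the last case, Lemma \ref{finite} determines $(S_1,S_2)$ up to $O(A_1)\times O(A_2)$. The reflections of $M$ generate this group, so $R$ is equivalent to $R^\flat$. The six systems are constructed in Examples \ref{full} and \ref{flat}.
\end{proof}

\subsection{Unitary modular cases}

\begin{proof}[Proof of Theorem \ref{unitary}]
We may assume $B\ne0$, and must show that $k:=\deg B<n+1$. Let $E$ be the imaginary quadratic field, $h_E$ its class number and $\mu_E$ its group of roots of unity. The pullback of $B$ contains each mirror once for each reflection of $\Gamma$ fixing it.

These reflections preserve an $\OO_E$-lattice $\Lambda$, with Hermitian dual $\Lambda^\#$. We may choose $\Lambda_p$ self-dual at split primes, and with $\pi\Lambda_p^\#\subset\Lambda_p\subset\Lambda_p^\#$ at the others, where $\pi$ is a uniformizer. Let $r=r_p$ be the length of $\Lambda_p^\#/\Lambda_p$, and put $u=u_p=n+1-r$. After rescaling, $r\le u$ at inert primes.

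The reflection with eigenvalue $\zeta\in\mu_E$ in a primitive $\alpha\in\Lambda_p$ preserves $\Lambda_p$ if and only if $Q(\alpha)$ divides $(1-\zeta)\langle\Lambda_p,\alpha\rangle$. Let $\varphi_\zeta$ be the characteristic function of these vectors, and put
\[
F_p(\zeta)=\sum_{e\ge0}\ \max_{\ord_pm=e}p^{en}\sigma_p(m,\varphi_\zeta).
\]
The local terms are unchanged when vectors or the form are rescaled. Every line meets $\Lambda$ in $\mathfrak a\alpha$, where $\mathfrak a$ is one of $h_E$ fixed ideals and $\alpha$ is unique up to $\mu_E$. So \eqref{siegel} gives
\begin{equation}\label{ball}
k\le\frac{2h_E}{|\mu_E|}\,\kappa_{2n}\sum_{\zeta\ne1}\prod_pF_p(\zeta).
\end{equation}
Here $\kappa_{26}<12.01$, $\kappa_{28}<5.39$, and $\kappa_{2n+2}<\kappa_{2n}/2$. Each local term is the volume of a lattice times a density. We bound them in turn.

\emph{Unramified $p$.} We count solutions modulo $p$, on $\Lambda_p$ and on $\Lambda_p^\#(p)$. This gives $F_p\le1+p^{-n-1}$ if $r=0$, and
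\[
F_p\le p^{-r}(1+p^{-u})+p^{-u}(1+p^{-r})<0.52
\]
if $r>0$. For $(p,\zeta)=(2,-1)$ the norm may be doubled, and both bounds are multiplied by $2^n+1$.

\emph{Ramified odd $p$.} Here $r$ is even, and $\Lambda_p$ has volume $p^{-(n+1+r)/2}$. The density of a unit is at most $2$. It is at most $1.001$ if $r=0$, and it is $0$ if $u=0$. Only $e=0$ occurs, unless $p=3$ and $\zeta$ has order $3$. In that case there is also a term with $e=1$. It comes from vectors of unit norm in $\Lambda_3^\#$, and is at most $1.001\cdot3^{-u/2}$.

\emph{Ramified $p=2$.} Here $e\le1$. Densities are constant on cosets of the norms of units, so the density of a unit is at most $4$. The term with $e=0$ is thus at most $4\cdot2^{-n-1}$. For $e=1$, the vector $\alpha$ has unit norm in the even $\Z_2$-lattice $\{x\in\Lambda_2\mid Q(x)\in2\Z_2\}$ with the form $Q/2$. Either this lattice has volume at most $1/4$, or it has a unimodular summand of rank $2n$ and the density is at most $1.001$. So $F_2(-1)\le1.01$. For $\zeta=\pm\sqrt{-1}$, the term with $e=1$ comes from vectors of unit norm in $\Lambda_2^\#$, whose volume is at most $2^{-7}$. So $F_2(\pm\sqrt{-1})\le0.04$.

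Now \eqref{ball} gives $k<7$ for $E=\Q(\sqrt{-1})$ and $k<13$ for $E=\Q(\sqrt{-2})$. Using $h_E\le|{\rm disc}\,E|$, it gives $k<2$ for every other field except $\Q(\sqrt{-3})$. For $E=\Q(\sqrt{-3})$ it gives
\[
k\le1.001\,\frac{\kappa_{2n}}3\Bigl(2.002\cdot3^{-u_3/2}+(2^n+5)F_3(-1)\Bigr),
\]
with a further factor $0.52$ if $r_p>0$ for an inert $p$. This is less than $12$ for $n\ge14$. For $n=13$ it is less than $13$, unless $\Lambda$ is self-dual.

It remains to treat the self-dual lattice of signature $(13,1)$ over $\Q(\sqrt{-3})$, which is unique \cite{All}. Its mirrors come from vectors of norm $1$ and of norm $2$. Each norm gives one orbit, by Witt's theorem and strong approximation. By the bounds above, the two orbits have degrees less than $0.002$ and $15.1$. Average the pullback of $B$ over $U(\Lambda)$. We get a $\Q$-Cartier divisor $Z$ of degree $k$, with multiplicities $x_1\le5$ and $x_2\le1$ on the two orbits.

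Write $\Lambda$ as the sum of a hyperbolic plane and $L=K_{12}\oplus\OO_E^6$. Here $K_{12}$ is the Coxeter-Todd lattice. It is self-dual of rank $6$, with no vector of norm $1$ and $756$ vectors of norm $2$ \cite{CS}. At neat level, the toroidal boundary over the corresponding cusp is an abelian variety covered by $L_\C$. The mirrors through the cusp cut out the divisors $\{\langle z,\alpha\rangle\in\OO_E\}$, for $\alpha\in L$ of norm $1$ or $2$. Their Chern classes are a fixed multiple of $|\langle z,\alpha\rangle|^2$, and that of the normal bundle is a multiple of $\langle z,z\rangle$. Since $Z$ is $\Q$-Cartier at the cusp, $\sum_\alpha x_{Q(\alpha)}|\langle z,\alpha\rangle|^2$ is proportional to $\langle z,z\rangle$. (This is the unitary form of the local obstruction of \cite{BF}.) Comparing traces on the two summands of $L$, we get
\[
2\cdot756\,x_2=2\cdot540\,x_2+36\,x_1.
\]
Hence $x_2=x_1/12\le5/12$, and $k<7$.
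\end{proof}

Our estimates leave the following open.

\begin{Prob}
Is there a Fano Shimura variety of dimension $11$ or $12$?
\end{Prob}

\section{Examples of Fano, Calabi-Yau and K-ample cases}\label{examples}

We now show that all cases in Theorems \ref{main} and \ref{orth} occur. We use Borcherds' theorem \cite[Theorem 13.3]{Bor}: the Heegner divisor defined by the principal part of $f$, if this is rational, is $\Q$-linearly equivalent to $\frac12c(0,0)\lambda$.

\begin{Ex}[Five full mirror systems]\label{full}
For $II_{26,2}$ and $II_{18,2}$, take $f=\eta^{-24}$ and $f=E_4\eta^{-24}$. In prime level, \eqref{lift} read backwards is the usual lift of a scalar form on $\Gamma_0(p)$ \cite[\S6]{Sch06}. So the forms in \eqref{prime} exist. They have $a=b$ on $M_{18}(2^{10})$, $M_{14}(3^8)$ and $M_{14}(2^8)$. This gives the first five rows of Theorem \ref{orth}. For these products see also \cite{Wan19}, where they are applied to Kodaira dimensions.
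\end{Ex}

\begin{Ex}[The system $R^\flat$]\label{flat}
Let $M=M_{14}(2^6)=2U\oplus3D_4$. Let $S_1\subset A_1$ and $S_2\subset A_2$ be the sets of $66$ and $9$ vectors in Lemma \ref{finite}. Let $R^\flat$ consist of the mirrors of the roots of type $i$ whose class lies in $S_i$, for $i=1,2$. These are exactly the mirrors of the preimage of $\mathfrak S_{12}\times\mathfrak S_3^3\subset O(A_1)\times O(A_2)$ in $O^+(M)$.

The characteristic function of $R^\flat$ is $(\frac18+y_1,\frac14+y_2)$ with $y_i\in\mathcal E(A_i)$. The constant part is the divisor of a form of weight $6$, by \eqref{prime}. The equation $\widehat y_2=|A_2|^{1/2}y_2$ says that $\eta^{-12}\sum y_2(\gamma)e_\gamma$ is a modular form for the Weil representation of $M$. So $y_2$ defines a divisor $\sim_\Q0$. The same argument on $M^\vee(2)$ applies to $y_1$. Hence $R^\flat\sim_\Q6\lambda$.
\end{Ex}

\begin{Rem}
Holomorphic Borcherds products of singular weight are strongly reflective \cite{WW} (see \cite[\S1]{LW}). By Theorem \ref{orth}, there are therefore only four with $n\ge13$, up to conjugation and scalars. In particular, $R^\flat$ is the divisor of the known product of weight $6$ and level $4$ in \cite{DSW}.
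\end{Rem}

\begin{Ex}[The three Fano varieties]\label{fano}
Let $M$ be $II_{18,2}$ or $M_{14}(2^8)=U\oplus U(2)\oplus3D_4$. By Kneser's theorem \cite[Theorem 1.1, Corollary 1.2]{GHS}, the stable orthogonal group $\widetilde O^+(M)$ is generated by reflections. The group $O(D)$ is generated by images of reflections, so $O^+(M)$ is generated by reflections too.

Hence a group $\Gamma$ with the same mirrors contains $PO^+(M)$ and permutes its orbits of mirrors. The roots in these orbits span $M$ and $M^\vee$ respectively. So $\Gamma=PO^+(M)$, or $n=14$ and $\Gamma$ is the extension of degree two given by $M^\vee(2)\simeq M$. This is the Fricke extension. It has no new mirrors, since a rational reflection is an isometry and cannot exchange the two orbits. For $n=18$ we recover the moduli space of elliptic K3 surfaces, which is shown to be a log terminal Fano variety in \cite[Theorem 3.6]{MO}.

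Let $J\subset M$ be a primitive isotropic plane. As the level is squarefree, $J^\perp=J\oplus L$, where $L$ is an orthogonal summand of $M$. Apply \eqref{cusp} to the form on $2U\oplus L$ given by Example \ref{full}. If $\Phi$ were empty, its weight would be $12a$. But its weight is $132a$ or $16(a+b)$. So every one-dimensional cusp lies in $B$, and hence so does every cusp.

Since $(\XS,B)$ is log canonical and klt on $X$, and $B$ is $\Q$-Cartier, $\XS$ is log terminal. It is then rationally connected by \cite{Zha}. Finally, $X^o=\XS\setminus B$ is affine because $B$ is ample.
\end{Ex}

\begin{Ex}[A Calabi-Yau variety of dimension $12$]\label{CY}
Let $M=M_{12}(3^7)=U\oplus U(3)\oplus5A_2$, one of the reflective lattices in \cite{Wan19}. Lift
\[
\phi=\theta_{A_2}(\eta_1\eta_3)^{-6}=q^{-1}+12+\cdots
\]
by \eqref{lift}. Since $\phi(-1/\tau)=3^{5/2}(\tau/i)^{-5}\phi(\tau/3)$, we get $\sum_jf_{(j)}=\phi(\tau/3)$. So the product has weight $12$, and its divisor is the reduced sum of all mirrors of $M$. For $\Gamma=PO^+(M)$ we conclude that $K\sim_\Q0$.
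\end{Ex}

\appendix
\section{A lemma on quadratic spaces over $\F_2$}\label{appendix}

\begin{Lem}\label{finite}
Let $A$ be a quadratic space of minus type over $\F_2$, with $|A|=4h^2\ge16$. Let $S\subset A^1$ have density $\mu$, with $0<\mu<1$. Suppose that $1_S-\mu1_{A^1}\in\mathcal E(A)$, and that $\beta+\gamma\in S$ whenever $\beta,\gamma\in S$ and $(\beta,\gamma)=1$. Then $(A,S)$ is one of the following, and both satisfy the hypotheses.
\begin{enumerate}[{\rm (i)}]
\item $A$ is an orthogonal sum of three anisotropic planes, $S$ consists of the nine nonzero vectors of these planes, and $\mu=1/4$.
\item $A$ is the space of vectors of even weight in $\F_2^{12}$ modulo $(1,\dots,1)$, with $Q={\rm wt}/2$. The set $S$ consists of the $66$ vectors of weight $2$, and $\mu=1/8$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $|A^1|=h(2h+1)$, and $\widehat1_{A^1}(\gamma)=(-1)^{Q(\gamma)}h$ for $\gamma\ne0$. So the first hypothesis says that $\widehat1_S$ equals $\mu h$ on the $(2h+1)(h-1)$ nonzero singular vectors, $(2-3\mu)h$ on $S$, and $-3\mu h$ on $A^1\setminus S$.

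Count the triples in $S$ with sum zero. By the second hypothesis, they correspond to the pairs in $S$ with $(\beta,\gamma)=1$. Hence
\[
\frac1{4h^2}\sum_{\gamma\in A}\widehat1_S(\gamma)^3=|S|\cdot\frac{|S|-(2-3\mu)h}2 .
\]
Substituting $|S|=\mu h(2h+1)$ and the values above, this becomes
\[
(\mu-1)\bigl((h+8)\mu-3\bigr)=0.
\]
So $\mu h=3-24/(h+8)$. This is a value of $\widehat1_S$, hence an integer. Thus $h=4$ and $|S|=9$, or $h=16$ and $|S|=66$.

The set $S$ spans $A$, as $\widehat1_S(\gamma)\ne|S|$ for $\gamma\ne0$. Join $\beta,\gamma\in S$ when $(\beta,\gamma)=1$. This graph is regular of valency $2$ or $20$. Its components span mutually orthogonal nondegenerate subspaces. For $h=4$ the components are triangles, which gives (i).

For $h=16$, each component spans a space of dimension at least $6$, so the graph is connected. The transvections along $S$ therefore form one conjugacy class in the group they generate, and this group is irreducible. By McLaughlin's theorem \cite{McL}, an irreducible subgroup of $O^-_{10}(\F_2)$ generated by transvections is the whole group, or $\mathfrak S_{11}$ or $\mathfrak S_{12}$ in the natural representation. These have $528$, $55$ and $66$ transvections. This gives (ii).

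Conversely, in (i) one has $\widehat1_S=9-4j$ on vectors with $j$ nonzero components. In (ii) one has $\widehat1_S=66-2j(12-j)$ on vectors of weight $j$. These are the required values.
\end{proof}

\end{document}
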